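\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\es}{e^{*}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

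\begin{document}
\title{Strictly APF Galois extensions are $p$-adic Lie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a local field of mixed characteristic $(0,p)$. By a theorem of Sen, every totally ramified $p$-adic Lie extension of $K$ is strictly arithmetically profinite. We prove the converse: every strictly APF Galois extension of $K$ is a $p$-adic Lie extension. More precisely, the $n$-th upper ramification break of a Galois APF extension which is not $p$-adic Lie is at most $e\log_p n+O(1)$, where $e$ is the absolute ramification index, so that the index of the ramification subgroups grows at least doubly exponentially. Our bound on the breaks is explicit, and optimal up to $o(1)$. For $K$ finite over $\Q_p$ we also prove a nonabelian Hasse--Arf theorem together with its converse: the upper breaks in a family of totally ramified Galois extensions of $K$, finite or infinite, have a common denominator if and only if the Galois groups have bounded rank.
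\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic zero with perfect residue field of characteristic $p$, and let $e$ be its absolute ramification index. Fontaine and Wintenberger \cite{Win} attach to each infinite \emph{arithmetically profinite} (APF) extension $L/K$ a local field $X_K(L)$ of characteristic $p$ having the same absolute Galois group as $L$. For use in $p$-adic Hodge theory one asks that $L/K$ be \emph{strictly} APF. This growth condition on the ramification filtration makes the norm maps in the tower congruent to powers of Frobenius modulo a fixed ideal, and it is the hypothesis under which Cais and Davis \cite{CD} construct their canonical candidate for a lift of $X_K(L)$ to characteristic zero. There are three standard sources of strictly APF extensions:
\begin{enumerate}
\item Totally ramified Galois extensions whose group is a $p$-adic Lie group. These are strictly APF by Sen's comparison \cite{Sen} of the ramification filtration with the Lie filtration.
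\item The $\varphi$-iterate extensions of \cite{CD}, which are generated by a backward orbit of a single lift of Frobenius. These are rarely Galois.
\item Towers of Eisenstein polynomials of bounded degree whose middle coefficients are uniformly small. Cais, Davis and Lubin \cite{CDL} show that over a finite extension of $\Q_p$ these account for all totally wildly ramified strictly APF extensions.
\end{enumerate}
The third description is complete, but it gives no indication of which Galois groups occur. Galois APF extensions need not be $p$-adic Lie (see for instance \cite{Fes99}). So the Galois case of the theory in \cite{CD} appears to be much wider than the $p$-adic Lie setting in which Berger \cite{Ber} studies the lifting problem.

We show that the two settings are the same. The breaks (in the upper numbering) of an infinite Galois APF extension form an unbounded sequence $0<b_1<b_2<\cdots$. Let $\lambda$ be the continuous function on $[1,\infty)$ which is affine on each interval $[p^s,p^{s+1}]$ and satisfies
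\begin{equation}\label{lambda}
\lambda(p^s)=s+\frac{p}{p-1}\quad(s=0,1,2,\ldots),\qquad\text{so that}\qquad \lambda(x)\le \log_p x+\frac{p}{p-1}.
\end{equation}

\begin{theorem}\label{MT}
Let $L/K$ be an infinite Galois APF extension with group $G$. The following are equivalent:
\begin{enumerate}
\item $G$ is a $p$-adic Lie group.\label{MTlie}
\item $L/K$ is strictly APF.\label{MTstrict}
\item The breaks $b_n$ have a common denominator.\label{MTden}
\item $b_n\ge e\lambda(n+1)$ for at least one $n$.\label{MTone}
\end{enumerate}
In particular, the strictly APF Galois extensions of $K$ are exactly the $p$-adic Lie extensions with finite residue extension.
\end{theorem}

The implications out of (\ref{MTlie}) are consequences of Sen's work; what is new is that each of the other conditions implies (\ref{MTlie}). Note that (\ref{MTone}) is a condition on a single finite layer of $L/K$. For a totally ramified $p$-adic Lie extension of dimension $d$, Sen's theorem gives $\log_p[G:G^u]=du/e+O(1)$. Every other Galois APF extension is very far from this behavior:

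\begin{theorem}\label{MT-gap}
Let $L/K$ be a Galois APF extension whose group $G$ is not a $p$-adic Lie group. Then $b_n<e\lambda(n+1)$ for all $n$, and
\[
\log_p\,[G:G^u]\;>\;p^{\frac ue-\frac{p}{p-1}}-2\qquad\text{for all } u>0.
\]
For every $p$ there is such an extension of $\Q_p(\mu_p)$ with $[G:G^{b_n}]=p^{n-1}$ and $b_n=e\lambda(n+1)-O(\frac{\log n}{n})$.
\end{theorem}

The equivalence of (\ref{MTlie}) and (\ref{MTden}) holds uniformly, and in this form it is a statement about finite extensions as well. Recall that a profinite group has \emph{rank} at most $r$ if each of its closed subgroups is topologically generated by $r$ elements, and that the pro-$p$ groups of finite rank are precisely the pro-$p$ groups which are $p$-adic Lie groups.

\begin{theorem}\label{MT-HA}
Assume that $K$ is a finite extension of $\Q_p$.
\begin{enumerate}
\item For every $r$ there is an integer $N=N(K,r)$ such that all breaks of all Galois extensions of $K$ with wild inertia group of rank at most $r$ lie in $\frac1N\Z$.\label{HA1}
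\item For every $N$ there is an integer $r=r(K,N)$ such that, if $L/K$ is a totally ramified Galois extension with all breaks in $\frac1N\Z$, then $\Gal(L/K)$ has rank at most $r$. Moreover, it is a $p$-adic Lie group of dimension at most $N[K:\Q_p]$.\label{HA2}
\end{enumerate}
\end{theorem}

For example, for fixed $K$ and $d$ one denominator serves for all continuous representations $G_K\to\GL_d(\Z/p^j\Z)$, whatever $j$ may be. The Hasse--Arf theorem itself says that abelian extensions have integral breaks. Converses to it of different kinds were found by Fesenko \cite{Fes95}, who tests integrality on composita with abelian extensions, and by Elder and Keating \cite{EK}, who fix a nonabelian finite group and construct an extension with a nonintegral break. In Theorem~\ref{MT-HA}~(\ref{HA2}) the base field is fixed, and only the breaks of the given extension are used.

The proofs rest on a comparison, in Section~\ref{Sec:unip}, between the ramification filtration and the filtration by dimension subgroups. We obtain it by passing to the norm field of a well-chosen $\Z_p$-extension. A representation of the Galois group of the norm field which comes from $K$ is invariant under an automorphism $t\mapsto t(1+ct^{pe/(p-1)}+\cdots)$, and this limits the poles in the Artin--Schreier equations which define it. The idea of studying $p$-extensions of $K$ through such an automorphism is due to Abrashkin \cite{Abr1,Abr2}, who obtains much finer information in nilpotency class less than $p$. We need all classes at once, and therefore work with associative algebras in place of his Lie algebras. The passage from a bound on poles to a bound on ramification adapts an argument of Fontaine \cite[Proposition~1.5]{Fon}. In Section~\ref{Sec:rank} we combine the comparison with a quantitative form of Lazard's analyticity criterion. Section~\ref{Sec:den} makes Sen's theorem uniform by a compactness argument, Section~\ref{Sec:example} constructs the extremal example, and Section~\ref{Sec:norm} returns to the constructions of \cite{CD} and \cite{CDL}.

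\begin{notation}\label{notation}
Unless more is assumed, $K$ and $e$ are as above and $k$ is the residue field of $K$; the prime $p=2$ is allowed. The absolute Galois group of a field $E$ is $G_E$. Ramification groups and the Herbrand functions $\phi,\psi$ are normalized as in \cite[IV]{Ser}. A \emph{break} of a Galois extension is a real number $u>0$ which is a jump of the upper numbering filtration of some finite Galois subextension. For a pro-$p$ group $P$ we write $\Phi(P)$ for the Frattini subgroup, $\Phi^n(P)$ for its iterates, and $P=C_1(P)\supseteq C_2(P)\supseteq\cdots$ for the lower central series.
\end{notation}

\section{Ramification groups and norm fields}\label{Sec:recall}

This section collects the known results that we use. Let $L/K$ be Galois with group $G$ and wild inertia subgroup $P$. The upper numbering is compatible with quotients, and if $K'/K$ is a finite subextension with $H=\Gal(L/K')$, then
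\begin{equation}\label{subgroup}
H^{\psi_{K'/K}(u)}=G^u\cap H.
\end{equation}
If $K'$ is the completion of a tamely ramified algebraic extension of $K$ of finite ramification index $m$, then
\begin{equation}\label{tame}
G_{K'}^{mu}=G_K^u\qquad(u>0).
\end{equation}
Thus the ratio $u/e$ is insensitive to tame base change.

Suppose that $L/K$ is finite, and write $G^{u+}=G^{u+\varepsilon}$ for small $\varepsilon>0$. For $u>0$ we have $[G^u,P]\subseteq G^{u+}$, and $G^u/G^{u+}$ embeds in the additive group of the residue field of $L$ \cite[IV, \S2]{Ser}. If $L/K$ is moreover totally ramified, $\varpi$ is a uniformizer of $L$, and $i(\sigma):=v_L(\sigma\varpi/\varpi-1)$, then \cite[IV, \S3, Lemma~3]{Ser}
\begin{equation}\label{phi formula}
[L:K]\,\phi_{L/K}(x)=\sum_{\sigma\in G}\min(i(\sigma),x)\qquad(x\ge0).
\end{equation}
In particular the breaks lie in $[L:K]^{-1}\Z$. All of this is equally valid in characteristic $p$, unlike the next two results.

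\begin{lemma}[{\cite{Ser61}, \cite{Mar}}]\label{abelian}
If $A$ is the group of a finite, totally ramified abelian extension of $K$, then $A^{u+e}=(A^u)^p$ for all $u>e/(p-1)$.
\end{lemma}

This is the translation, by local class field theory, of the fact that the $p$-th power map is an isomorphism from the $j$-th to the $(j+e)$-th higher unit group when $j>e/(p-1)$.

A pro-$p$ group $U$ is \emph{powerful} if $[U,U]$ lies in the closed subgroup generated by $p$-th powers (fourth powers if $p=2$). Let $U$ be finitely generated and powerful, and put $U_n:=\Phi^n(U)$. Then the rank of $U$ is its minimal number of generators, every element of $U_{n+1}$ is the $p$-th power of an element of $U_n$, and $[U_n,U_n]\subseteq U_{2n+1}$ \cite[1.16, 2.9, 3.6]{DDMS}. A profinite group is a $p$-adic Lie group if and only if it has an open pro-$p$ subgroup of finite rank. It then has an open normal subgroup $U$ which is \emph{uniform}, meaning that $U$ is powerful and $[U_n:U_{n+1}]=p^d$ for all $n$, where $d$ is the dimension \cite[Chapters 4 and 8]{DDMS}.

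\begin{theorem}[Sen \cite{Sen}]\label{Sen}
Let $L/K$ be a totally ramified Galois extension whose group $G$ is a $p$-adic Lie group, and let $U$ be an open normal uniform subgroup. There is an integer $\kappa\ge1$ such that
\begin{equation}\label{Sn}
G^{(n+\kappa)e}\subseteq U_n\subseteq G^{(n-\kappa)e}
\end{equation}
for all $n\ge0$, where $G^u=G$ for $u\le 0$.
\end{theorem}

A Galois extension $L/K$ is APF if every $G^u$ is open in $G$. One then sets $\psi_{L/K}(u):=\int_0^u[G^0:G^w]\,dw$, and $L/K$ is strictly APF if
\begin{equation}\label{strict}
\psi_{L/K}(u)\ge c\,[G^0:G^u]\qquad\text{for some $c>0$ and all large $u$.}
\end{equation}

\begin{theorem}[{\cite[2.1.3, 3.2.3, 3.3.4, 3.3.6]{Win}}]\label{norms}
Let $K_\infty/K$ be an infinite, totally ramified Galois APF extension with group $\Gamma$, and write $\psi=\psi_{K_\infty/K}$. Its norm field is $E\simeq k(\!(t)\!)$. The group $G_K$ acts on $E^{\sep}$, identifying $G_{K_\infty}$ with $G_E$, and $\Gamma$ acts on $E$ by continuous $k$-automorphisms. For $u>0$,
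\[
\Gamma^u=\{\sigma\in\Gamma:\ v_E(\sigma t/t-1)\ge\psi(u)\}\qquad\text{and}\qquad G_K^u\cap G_{K_\infty}=G_E^{\psi(u)}.
\]
\end{theorem}

\section{Ramification and dimension subgroups}\label{Sec:unip}

For a finite $p$-group $P$ with augmentation ideal $I\subseteq\F_p[P]$, the \emph{dimension subgroups} are $D_j(P):=\{g\in P: g-1\in I^j\}$. Our aim in this section is the following comparison.

\begin{theorem}\label{commutator}
Let $L/K$ be a finite Galois extension with group $G$ and wild inertia subgroup $P$. For every integer $n\ge1$,
\[
[G^{e\lambda(n)},P]\subseteq D_{n+1}(P).
\]
\end{theorem}

We begin with the $\Z_p$-extensions whose norm fields will be used.

\begin{definition}\label{special}
Assume that $\mu_p\subseteq K$, so that $\es:=pe/(p-1)$ is an integer divisible by $p$. We call a $\Z_p$-extension $K_\infty/K$ \emph{special} if its first layer is $K(\pi^{1/p})$ for some uniformizer $\pi$ of $K$.
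\end{definition}

\begin{lemma}\label{gamma}
Let $K_\infty/K$ be special, let $\gamma$ be a topological generator of its Galois group $\Gamma$, and let $v$ be the normalized valuation of its norm field $E=k(\!(t)\!)$. For nonzero $x\in E$ we have
\[
v(\gamma x-x)\ge v(x)+\es,\qquad\text{with equality if } p\nmid v(x).
\]
Moreover $\psi_{K_\infty/K}(e\lambda(y))=y\es$ for all real $y\ge1$.
\end{lemma}

\begin{proof}
The first layer is totally ramified, and its break is the normalized valuation of $\zeta_p-1$ in $K(\pi^{1/p})$, namely $\es$. Hence $K_\infty/K$ is totally ramified, it is APF by Theorem~\ref{Sen}, and $\Gamma^u=\Gamma$ exactly for $u\le\es$. By Theorem~\ref{norms}, $v(\gamma t/t-1)=\es$. The first assertion follows on expanding $x$ in powers of $t$.

Since $p\mid\es$, induction gives $v((\gamma-1)^jt)=1+j\es$ for all $j\ge0$. As $\gamma^{p^s}-1=(\gamma-1)^{p^s}$ on $E$, we get $v(\gamma^{p^s}t/t-1)=p^s\es$. So the inverse of $\psi_{K_\infty/K}$ sends $\es$ to $\es=e\lambda(1)$ and has slope $p^{-s-1}$ on $[p^s\es,p^{s+1}\es]$. Over that interval it increases by $\es(p-1)/p=e$, as required.
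\end{proof}

For the next two propositions we assume that $k$ is algebraically closed and that $\mu_p\subseteq K$. Then $G_K$ has cohomological dimension one, so every character $G_K\to\Z/p\Z$ lifts to $\Z_p$, and a special extension exists. We fix one, and keep the notation of Lemma~\ref{gamma}, extending $v$ to $E^{\sep}$.

Let $R$ be a finite associative $\F_p$-algebra, $I$ a two-sided ideal with $I^{n+1}=0$, and
\[
\rho:G_K\longrightarrow 1+I
\]
a continuous homomorphism. Choose an $\F_p$-basis $\{\beta\}$ of $I$ and degrees $d(\beta)\in\{1,\ldots,n\}$ such that the $\beta$ with $d(\beta)\ge j$ form a basis of $I^j$. We write elements of $I\otimes E^{\sep}$ as $x=\sum\beta\otimes x_\beta$. The group $G_K$ and the $p$-th power map $\varphi$ act on the ring $R\otimes E^{\sep}$ through the second factor.

\begin{proposition}\label{poles}
There is an element $X\in1+I\otimes E^{\sep}$ with $h(X)=X\rho(h)$ for all $h\in G_E$, such that $A:=\varphi(X)X^{-1}$ has the form $1+a$ with $a\in I\otimes E$ and
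\[
v(a_\beta)>-d(\beta)\es\qquad\text{for all }\beta.
\]
\end{proposition}

\begin{proof}
The group $1+I\otimes E^{\sep}$ has a finite filtration whose graded pieces are direct sums of copies of $E^{\sep}$. By the additive form of Hilbert's Theorem 90, the cocycle $\rho|_{G_E}$ is therefore a coboundary. This gives an $X$ with $h(X)=X\rho(h)$, and then $A$ is fixed by $G_E$.

Let $\NN$ be the $k$-span of the $t^{-m}$ with $m>0$ and $p\nmid m$. Since $k$ is algebraically closed, $E=\NN+(\varphi-1)E$. Replacing $X$ by $(1+y)X$ with $y\in I^j\otimes E$ changes $A$ by $\varphi(y)-y$ modulo $I^{j+1}\otimes E$. Doing so for $j=1,\ldots,n$ in turn, we arrange that every $a_\beta$ lies in $\NN$. We show that this $X$ works.

Let $g\in G_K$ lift $\gamma$, and put $B:=g(X)\rho(g)^{-1}X^{-1}$. For $h\in G_E$ we have
\[
h(g(X))=g\bigl((g^{-1}hg)(X)\bigr)=g(X)\rho(g)^{-1}\rho(h)\rho(g),
\]
so $h(B)=B$. Thus $B=1+b$ with $b\in I\otimes E$. From $\varphi(X)=AX$ we obtain $\varphi(B)A=\gamma(A)B$, that is,
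\begin{equation}\label{key}
\gamma(a_\beta)-a_\beta=b_\beta^p-b_\beta+z_\beta,\qquad\text{where } z:=\varphi(b)a-\gamma(a)b.
\end{equation}
We prove by induction on $j=d(\beta)$ that
\[
v(a_\beta)>-j\es\qquad\text{and}\qquad v(b_\beta^p)\ge-(j-1)\es.
\]
Note that the second inequality implies $v(b_\beta)\ge-(j-1)\es$. The element $z_\beta$ is an $\F_p$-linear combination of products $b_{\beta'}^pa_{\beta''}$ and $\gamma(a_{\beta''})b_{\beta'}$ with $d(\beta')+d(\beta'')\le j$; it is zero if $j=1$. By the inductive hypothesis, $v(z_\beta)>-(j-1)\es$.

Suppose that $v(a_\beta)=-m\le-j\es$. As $a_\beta\in\NN$, the integer $m$ is prime to $p$, so in fact $m>j\es$. By Lemma~\ref{gamma}, the left side of (\ref{key}) has valuation $\es-m<-(j-1)\es$. Hence $v(b_\beta^p-b_\beta)=\es-m$. This number is negative and prime to $p$, which is impossible for $b_\beta\in E$. So $v(a_\beta)>-j\es$.

Now Lemma~\ref{gamma} and (\ref{key}) give $v(b_\beta^p-b_\beta)>-(j-1)\es$. Either $v(b_\beta)\ge0$ or $v(b_\beta^p)=v(b_\beta^p-b_\beta)$, and in both cases the second inequality follows.
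\end{proof}

\begin{proposition}\label{conductor}
The homomorphism $\rho$ is trivial on $G_E^{n\es}$.
\end{proposition}

\begin{proof}
Let $X$ and $A=1+a$ be as in Proposition~\ref{poles}. The coordinates of $X$ generate the extension $F/E$ cut out by $\rho|_{G_E}$. It is a totally ramified Galois $p$-extension, and we may assume that $\delta:=[F:E]>1$. Write $F=k(\!(s)\!)$ and $t=f(s)$ with $f\in k[\![S]\!]$ of order $\delta$. We claim:
\begin{equation}\label{claim}
\text{every integer $\nu>\delta(n\es-1)$ equals $\delta\,\phi_{F/E}(i)$ for some integer $i\ge0$.}
\end{equation}
Grant this for the moment. Let $l\ge1$ be the largest lower break of $F/E$, so that $u=\phi_{F/E}(l)$ is the largest upper break. By (\ref{phi formula}), $\delta u$ is an integer and $\delta\phi_{F/E}(l-1)\le\delta u-2$. So $\delta u-1$ is not of the form $\delta\phi_{F/E}(i)$, and (\ref{claim}) gives $\delta u-1\le\delta(n\es-1)$. Hence $u<n\es$, as desired.

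To prove (\ref{claim}), let $\theta:E\to F$ be the continuous $k$-embedding with $\theta(t)=t(1+s^\nu)$. It preserves $v$, and $v(\theta x-x)\ge v(x)+\nu/\delta$ for $x\in E$. We first show that $\theta$ extends to a map $F\to F$. For $x\in I\otimes F$ set
\[
w(x):=\min_\beta\bigl(v(x_\beta)+d(\beta)\es\bigr).
\]
Then $w(xy)\ge w(x)+w(y)$. By Proposition~\ref{poles} we have $w(a)\ge1$. Hence $w(\theta(A)^{-1}-1)\ge1$ and $w(\theta(a)-a)\ge1+\nu/\delta>n\es$. Let
\[
J:=\{y\in I\otimes F:\ w(y)>n\es\}.
\]
It is stable under left and right multiplication by $A$ and by $\theta(A)^{-1}$, and $\theta(A)^{-1}A\in1+J$. The coordinates of any $y\in J$ have positive valuation, so $w(\varphi(y))\ge w(y)+1/\delta$. Therefore $Y\mapsto\theta(A)^{-1}\varphi(Y)A$ is a contraction of the complete space $1+J$. Its fixed point $Y$ satisfies $\varphi(YX)=\theta(A)YX$.

Extend $\theta$ in any way to an embedding $\theta:F\to F^{\sep}$. Then also $\varphi(\theta(X))=\theta(A)\theta(X)$, so $(YX)^{-1}\theta(X)$ is fixed by $\varphi$ and lies in $R$. Thus the coordinates of $\theta(X)$ lie in $F$, and $\theta(F)\subseteq F$.

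As $v$ extends uniquely from $E$ to $F$, the map $\theta:F\to F$ preserves $v$. So $s':=\theta(s)$ is a uniformizer of $F$ with $f(s')=t(1+s^\nu)$. By Weierstrass preparation, $f(S)-t$ is a unit of $\OO_E[\![S]\!]$ times $\prod_\sigma(S-\sigma s)$, the product running over $\Gal(F/E)$. Hence
\[
\delta+\nu=\sum_\sigma v_F(s'-\sigma s).
\]
Choose $\sigma_0$ for which $v_F(s'-\sigma_0s)=i+1$ is largest; here $i\ge0$ is an integer. Then $v_F(s'-\sigma s)=\min\bigl(i+1,v_F(\sigma_0s-\sigma s)\bigr)$ for every $\sigma$, and (\ref{phi formula}) yields $\nu=\delta\phi_{F/E}(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{commutator}$]
By (\ref{tame}) we may replace $K$ by the completion of $(L^P)^{\nr}(\mu_p)$. Then $G=P$, the field $k$ is algebraically closed, and $\mu_p\subseteq K$. Take $R=\F_p[P]/I^{n+1}$ with the image of the augmentation ideal, and let $\rho$ be the natural map. Its kernel is the preimage of $D_{n+1}(P)$. Put $u=e\lambda(n)$. Since $G_K^u$ is normal and $\Gamma$ is abelian, Theorem~\ref{norms} and Lemma~\ref{gamma} give
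\[
[G_K^u,G_K]\subseteq G_K^u\cap G_{K_\infty}=G_E^{n\es}.
\]
The right side is killed by $\rho$, by Proposition~\ref{conductor}.
\end{proof}

\section{Extensions with few breaks}\label{Sec:rank}

Theorem~\ref{commutator} will show that when there are few breaks, a term of the lower central series sinks too deep into the dimension series. That this forces analyticity goes back to Lazard \cite{Laz}; see also \cite{Sha}, \cite{Ril} and \cite[Chapter 11]{DDMS}. We need a version for finite groups with uniform constants, and we include a proof.

\begin{lemma}\label{powerful}
A finitely generated pro-$p$ group $V$ such that $V/\Phi^2(V)$ is abelian is powerful.
\end{lemma}

\begin{proof}
The hypothesis passes to quotients, so it is enough to show that a finite such $V$ of exponent dividing $p^2$ is abelian. If it is not, we may pass to a quotient in which $[V,V]$ has order $p$. Then commutators are central, and so are $p$-th powers. Thus $\Phi(V)$ is generated by central elements of order dividing $p$. So $\Phi^2(V)=1$ and $V$ is abelian, a contradiction.
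\end{proof}

For a finite $p$-group $P$, write $C_i=C_i(P)$ and $D_j=D_j(P)$. We have $[D_i,D_j]\subseteq D_{i+j}$ and $D_j^p\subseteq D_{pj}$, as well as the formula of Jennings and Lazard \cite[Theorems 11.2 and 12.9]{DDMS}:
\begin{equation}\label{JL}
D_j=\prod_{ip^s\ge j}C_i^{p^s}.
\end{equation}

\begin{lemma}\label{group}
Let $m\ge2$, and let $P$ be a finite $p$-group, generated by $d$ elements, with $C_m\subseteq D_{m+1}$. Then the rank of $P$ is bounded in terms of $p$, $m$ and $d$.
\end{lemma}

\begin{proof}
Choose an integer $h\ge m$ with $(1+1/m)^h\ge p^2$, and put $M:=hp^h$. We will show that $D_M$ is powerful.

Taking commutators with $P$ gives $C_i\subseteq D_{i+1}$ for all $i\ge m$. So (\ref{JL}) implies
\begin{equation}\label{JL2}
D_j=D_{j+1}\prod_{ip^s=j,\ i<m}C_i^{p^s}.
\end{equation}
Let $j\ge m$ and $j'\ge pj$. If $ip^s=j'$ with $i<m$, then $s\ge1$, and $C_i^{p^s}$ is generated by $p$-th powers of elements of $D_{j'/p}\subseteq D_j$. By (\ref{JL2}) and descending induction on $j'$, we get $D_{pj}\subseteq\Phi(D_j)$. Applying this twice,
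\begin{equation}\label{deep}
D_{p^2M}\subseteq\Phi^2(D_M).
\end{equation}

By (\ref{JL2}) again, $D_j=D_{j+1}$ unless $j$ lies in $\Sigma:=\{ip^s: 1\le i<m,\ s\ge0\}$. If $j<j'$ are in $\Sigma$, then both are divisible by a common power of $p$ exceeding $j/m$, so $j'\ge(1+1/m)j$. Hence $\Sigma$ has at most $h$ elements in $[M,p^2M)$. Consequently $V:=D_M/D_{p^2M}$ has a chain of $P$-stable normal subgroups $V=V_0\supseteq\cdots\supseteq V_h=1$ whose factors are elementary abelian with trivial action of $P$. Put $V_j=1$ for $j>h$.

Let $Q$ be the image of $P$ in $\Aut(V)$, and let $Q_c$ be the subgroup acting trivially on every $V_j/V_{j+c}$. Then $Q_1=Q$ and $Q_h=1$, and $[Q_c,Q]\subseteq Q_{c+1}$ by the three subgroups lemma. If $g\in Q_c$ and $x\in V_j$, write $g(x)=xy$ with $y\in V_{j+c}$. Then $g^p(x)\equiv xy^p\equiv x$ modulo $V_{j+c+1}$, so $g^p\in Q_{c+1}$. Thus $C_h(Q)=1$ and $Q$ has exponent dividing $p^h$, and (\ref{JL}) gives $D_M(Q)=1$. This means that $D_M$ acts trivially on $V$, that is, $[D_M,D_M]\subseteq D_{p^2M}$. By (\ref{deep}) and Lemma~\ref{powerful}, $D_M$ is powerful.

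Finally, $P/D_M$ embeds in $\F_p[P]/I^M$, which has dimension at most $1+d+\cdots+d^{M-1}$. So $[P:D_M]$ is bounded. The powerful group $D_M$ is generated by $d[P:D_M]$ elements, hence has rank at most $d[P:D_M]$. The rank of $P$ exceeds this by at most $\log_p[P:D_M]$.
\end{proof}

\begin{proposition}\label{few}
Let $L/K$ be a Galois extension whose wild inertia group $P$ is topologically generated by $d$ elements, and let $n\ge1$. If $L/K$ has fewer than $n$ breaks in the open interval $(0,e\lambda(n+1))$, then the rank of $P$ is finite and bounded in terms of $p$, $n$ and $d$.
\end{proposition}

\begin{proof}
The rank of $P$ is the supremum of the ranks of its finite quotients, so we may assume that $L/K$ is finite, with group $G$. Put $u=e\lambda(n+1)$. The ramification filtration descends from $P$ to $G^u$ in at most $n-1$ steps, and $P$ centralizes each factor. Hence $C_n(P)\subseteq G^u$. By Theorem~\ref{commutator},
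\[
C_{n+1}(P)\subseteq[G^u,P]\subseteq D_{n+2}(P).
\]
Now apply Lemma~\ref{group} with $m=n+1$.
\end{proof}

\begin{corollary}\label{converse}
In Theorem~$\ref{MT}$, each of $(\ref{MTstrict})$ and $(\ref{MTden})$ implies $(\ref{MTone})$, and $(\ref{MTone})$ implies $(\ref{MTlie})$.
\end{corollary}

\begin{proof}
If $L/K$ is strictly APF, then (\ref{strict}) says that $\psi'\le\psi/c$ for large $u$, where $\psi=\psi_{L/K}$. So $\psi(u)$, and with it $[G^0:G^u]$, is $O(\exp(u/c))$. Since $[G^0:G^{b_n}]\ge p^{n-1}$, the sequence $b_n$ grows at least linearly. It also does so if the $b_n$ have a common denominator. In either case (\ref{MTone}) holds for all large $n$, by (\ref{lambda}).

Now assume (\ref{MTone}). As $L/K$ is APF, the wild inertia group $P$ is open in $G$ and $L/L^P$ is APF. By Lemma~\ref{abelian}, the breaks of all elementary abelian quotients of $P$ are bounded by one constant. So $\Phi(P)$ contains a ramification subgroup and is open, which means that $P$ is finitely generated. By Proposition~\ref{few} it has finite rank, and $G$ is a $p$-adic Lie group.
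\end{proof}

\begin{proof}[Proof of Theorem~$\ref{MT-HA}$ $(\ref{HA2})$]
Let $q=|k|$, let $G=\Gal(L/K)$, and let $K_1=L^P$. Then $K_1/K$ is cyclic of degree dividing $q-1$, and by local class field theory $P$ is generated by $[K_1:\Q_p]+2$ elements. Choose $n$ with $n/N\ge e\lambda(n+1)$. There are fewer than $n$ breaks in $(0,e\lambda(n+1))$, so Proposition~\ref{few} bounds the rank of $P$, and hence that of $G$, in terms of $K$ and $N$. In particular $G$ is a $p$-adic Lie group. Each break contributes a factor of at most $q$ to the index, so $[G:G^u]\le(q-1)q^{Nu}$. Comparison with Theorem~\ref{Sen} gives $\dim G\le Ne\log_pq=N[K:\Q_p]$.
\end{proof}

\section{Denominators}\label{Sec:den}

We now go in the opposite direction, and bound denominators in terms of the rank. For a single $p$-adic Lie extension the argument belongs to the circle of ideas of \cite{Sen}; see also \cite{Lau} for the ramification of such extensions. The point that we add is that finitely many of the inclusions (\ref{Sn}) imply all of the others, with the same constant.

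\begin{proposition}\label{propagate}
Let $L/K$ be a totally ramified Galois extension with group $G$. Let $U$ be an open normal subgroup which is a finitely generated powerful pro-$p$ group, put $U_n=\Phi^n(U)$, and let $\kappa\ge1$ be an integer. If $(\ref{Sn})$ holds for $0\le n\le4\kappa+6$, then it holds for all $n\ge 0$, and every break of $L/K$ lies in $[G:U_{4\kappa+8}]^{-1}\Z$.
\end{proposition}

\begin{proof}
Write $G(x):=G^{xe}$. We first observe that if (\ref{Sn}) holds for a given $n$, then
\begin{equation}\label{step}
G(x+1)\,U_{2n}=G(x)^p\,U_{2n}\qquad\text{for all real } x\ge n+\kappa+2.
\end{equation}
Indeed, let $K'$ be the fixed field of $U_n$, with absolute ramification index $e'=e[K':K]$. The function $\psi=\psi_{K'/K}$ has slope $[K':K]$ to the right of $(n+\kappa)e$. So $\psi(xe)\ge2e'$ and $\psi(xe+e)=\psi(xe)+e'$. Since $G(x)\subseteq U_n$, equation (\ref{step}) follows from (\ref{subgroup}) and Lemma~\ref{abelian}, applied over $K'$ to the abelian group $U_n/U_{2n}$.

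Suppose that (\ref{Sn}) is known for all indices up to some $m\ge4\kappa+6$. Take $n=m-2\kappa-2$, so that $U_{2n}\subseteq U_{m+2}$. Using (\ref{step}) with $x=m+\kappa$ and with $x=m-\kappa$, we find
\[
G(m+1+\kappa)\subseteq U_m^p\,U_{m+2}=U_{m+1}\subseteq G(m-\kappa)^p\,U_{m+2}= G(m+1-\kappa)\,U_{m+2}.
\]
So $U_{m+1}$ is generated by its Frattini subgroup $U_{m+2}$ together with $U_{m+1}\cap G(m+1-\kappa)$, whence $U_{m+1}\subseteq G(m+1-\kappa)$. By induction, (\ref{Sn}) holds for all indices. In particular $L/K$ is APF.

Now let $x\ge3\kappa+7$ and take $n=\lfloor x\rfloor-\kappa-2\ge2\kappa+5$. For $y\in[x,x+1]$ we have $y+1\le2n-\kappa$, so $U_{2n}\subseteq G(y+1)$, and (\ref{step}) reads $G(y+1)=G(y)^pU_{2n}$. Hence if $xe+e$ is a break, so is $xe$. It follows that every break is congruent modulo $e$ to a break smaller than $(3\kappa+8)e$. As $U_{4\kappa+8}\subseteq G(3\kappa+8)$, the latter is a break of the finite extension with group $G/U_{4\kappa+8}$. We conclude by (\ref{phi formula}).
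\end{proof}

\begin{proof}[Proof of Theorem~$\ref{MT}$]
Let $L/K$ be a $p$-adic Lie extension with finite residue extension. By Corollary~\ref{converse}, it remains to show that it is strictly APF and that its breaks have a common denominator. We may assume that it is totally ramified. By Theorem~\ref{Sen} it is APF and $[G^{u-1}:G^u]$ is bounded. Since $\psi_{L/K}(u)\ge[G:G^{u-1}]$ for $u\ge1$, it is strictly APF. The assertion on denominators follows from Theorem~\ref{Sen} and Proposition~\ref{propagate}.
\end{proof}

For the remainder of this section, $K$ is finite over $\Q_p$ and $\PP$ is the wild inertia subgroup of $G_K$. Recall that $G_K$ is topologically finitely generated \cite[Theorem 7.4.1]{NSW}, and that it is a semidirect product $\PP\rtimes T$ \cite{Iwa}. We fix the complement $T$, and let $T_0\subseteq T$ be the tame inertia group, which is procyclic of order prime to $p$.

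\begin{lemma}\label{finite}
For each $c$, only finitely many open subgroups $S\subseteq\PP$ of index at most $c$ are normal in $G_K$.
\end{lemma}

\begin{proof}
Such an $S$ is the kernel of a continuous homomorphism $G_K\to H\rtimes T$ lifting the projection to $T$, with $H=\PP/S$. There are finitely many possible groups $H$. By finite generation there are finitely many continuous actions of $T$ on each, and then finitely many possibilities for the images of the generators of $G_K$.
\end{proof}

\begin{lemma}\label{descend}
Let $m$ be the prime-to-$p$ part of $|\GL_r(\F_p)|$, and let $K'$ be the completion of the fixed field of $\PP\rtimes T_0^m$. Let $L/K$ be a Galois extension whose wild inertia group $P=\PP/S$ has rank at most $r$. Then $ST_0^m$ is normal in $G_{K'}$. Its fixed field is a totally ramified extension of $K'$ with group $P$, whose breaks are $m$ times those of $L/K$.
\end{lemma}

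\begin{proof}
The group $T_0^m$ acts trivially on $P/\Phi(P)$. Having order prime to $p$, it acts trivially on $P$ \cite[Proposition 5.5]{DDMS}. So $G_{K'}/S=P\times T_0^m$, and the map $\PP\to P$ extends to $G_{K'}$ with kernel $ST_0^m$. The residue field of $K'$ is algebraically closed and $K'/K$ has ramification index $m$, so the remaining assertions follow from (\ref{tame}).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{MT-HA}$ $(\ref{HA1})$]
Suppose that the assertion fails for some $r$. Then there are Galois extensions $L_i/K$, with wild inertia groups $P_i=\PP/S_i$ of rank at most $r$, each having a break whose denominator tends to infinity with $i$. By Lemma~\ref{descend}, we regard the $P_i$ as Galois groups of totally ramified extensions $L_i'$ of one field $K'$, with the same property of the breaks.

For fixed $n$, the subgroups $S_i\Phi^n(\PP)$ are normal in $G_K$ and have index at most $p^{rn}$ in $\PP$. By Lemma~\ref{finite} and a diagonal argument, we may assume that they are independent of $i$ for $i\ge n$. So the subfield of $L_i'$ fixed by $\Phi^n(P_i)$ is independent of $i\ge n$. Let $L'/K'$ be the union of these subfields, and $P$ its Galois group. Then
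\begin{equation}\label{same}
P/\Phi^n(P)=P_i/\Phi^n(P_i)\qquad(i\ge n)
\end{equation}
as quotients of $G_{K'}$. In particular $P$ has rank at most $r$, and is a $p$-adic Lie group.

Choose an open normal uniform subgroup $U\subseteq P$. After replacing $U$ by $\Phi(U)$, we may assume that $U/U_2$ is abelian. Let $\kappa$ be given by Theorem~\ref{Sen} for $L'/K'$, choose $c$ with $\Phi^c(P)\subseteq U$, and let $i\ge M:=c+4\kappa+8$. Let $U'\subseteq P_i$ be the open normal subgroup corresponding to $U$ under (\ref{same}) at level $M$. For $n\le4\kappa+8$, the groups $U_n$ and $U_n'=\Phi^n(U')$ contain $\Phi^M(P)$ and $\Phi^M(P_i)$ respectively. Hence $P_i/U_n'=P/U_n$ as quotients of $G_{K'}$.

It follows from Lemma~\ref{powerful} that $U'$ is powerful. For $n\le4\kappa+6$, the first inclusion in (\ref{Sn}) holds for $(P_i,U')$, and the second holds modulo $U_{n+1}'$. As $U_{n+1}'=\Phi(U_n')$, the second inclusion itself holds. By Proposition~\ref{propagate}, all breaks of $L_i'/K'$ lie in $[P:U_{4\kappa+8}]^{-1}\Z$. This group does not depend on $i$, a contradiction.
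\end{proof}

\section{An extremal extension}\label{Sec:example}

Here we prove Theorem~\ref{MT-gap}. The main task is to construct a Galois APF extension which is not $p$-adic Lie and has nearly as few breaks as Theorem~\ref{MT} allows.

\begin{lemma}\label{exists}
The field $K=\Q_p(\mu_p)$ has a special $\Z_p$-extension.
\end{lemma}

\begin{proof}
Let $\pi=1-\zeta_p$. The extension $K(\pi^{1/p})$ corresponds by class field theory to the Hilbert symbol $(\pi,\cdot)$, which kills $\zeta_p$ by the Steinberg relation. The pro-$p$ completion of $K^\times$ is the product of $\mu_p$ and a free $\Z_p$-module, so this character lifts to a character with values in $\Z_p$.
\end{proof}

\begin{proposition}\label{example}
Let $K=\Q_p(\mu_p)$, let $K_\infty/K$ be special, and put $\psi=\psi_{K_\infty/K}$. There is a totally ramified Galois APF extension $L/K$ containing $K_\infty$, with $\Gal(L/K_\infty)$ an infinite elementary abelian $p$-group, whose breaks are the numbers $u$ such that
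\[
\psi(u)\in\{j\es-1: j\ge1\}\cup\{p^s\es: s\ge0\}.
\]
At each of them the ramification filtration jumps by a factor of $p$.
\end{proposition}

\begin{proof}
Let $E=\F_p(\!(t)\!)$, $\Gamma$ and $\gamma$ be as in Lemma~\ref{gamma}, and consider the $\Gamma$-module
\[
M:=H^1(G_{K_\infty},\F_p)=E/(\varphi-1)E.
\]
Let $\overline M$ be its quotient by the line $\F_p$ of unramified classes. A nonzero class in $\overline M$ has a unique representative in the span of the $t^{-m}$ with $m>0$ and $p\nmid m$. We call the order of its pole the conductor; it is the break of the associated extension of $E$. By Lemma~\ref{gamma}, $\gamma-1$ sends a class of conductor $m$ to a class of conductor $m-\es$ if $m>\es$, and to zero if $m<\es$. By induction on the conductor, $\gamma-1$ is surjective on $\overline M$.

Thus $M_0:=(\gamma-1)M$ surjects onto $\overline M$. Both $\Gamma$ and $G_E$ have $p$-cohomological dimension one, so the Hochschild--Serre spectral sequence gives $M/M_0=H^1(\Gamma,M)\simeq H^2(G_K,\F_p)$. This is nonzero because $\mu_p\subseteq K$. Hence $M_0\to\overline M$ is an isomorphism of $\Gamma$-modules.

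Choose $w_1\in M_0$ of conductor $\es-1$, so that $(\gamma-1)w_1=0$, and then choose $w_{j+1}\in M_0$ with $(\gamma-1)w_{j+1}=w_j$. The conductor of $w_j$ is $j\es-1$. The span $W$ of the $w_j$ is $\Gamma$-stable and contains no nonzero unramified class. It therefore defines a totally ramified extension $L/K_\infty$, Galois over $K$, with group $H=\Hom(W,\F_p)$. Regarded as a Galois group over $E$, the group $H$ has a jump of index $p$ at each $j\es-1$, and no others. For $G=\Gal(L/K)$, Theorem~\ref{norms} gives $[G:G^u]=[\Gamma:\Gamma^u]\,[H:H^{\psi(u)}]$. The breaks of $\Gamma$ were found in the proof of Lemma~\ref{gamma}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{MT-gap}$]
The inequality $b_n<e\lambda(n+1)$ is part of Theorem~\ref{MT}. Given $u>0$, put $y=p^{u/e-p/(p-1)}$ and $n=\lfloor y\rfloor-1$. If $n<1$ the bound on the index is trivial. Otherwise $b_n<e\lambda(n+1)\le u$ by (\ref{lambda}), so $\log_p[G:G^u]\ge n>y-2$.

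The group in Proposition~\ref{example} is a pro-$p$ group of infinite rank, so it is not a $p$-adic Lie group, and it satisfies $[G:G^{b_n}]=p^{n-1}$. By Lemma~\ref{gamma}, it has exactly $j+\lfloor\log_pj\rfloor+1$ breaks in $(0,e\lambda(j)]$. Hence $b_n>e\lambda(n-\lfloor\log_pn\rfloor-2)$ for large $n$. As the slope of $\lambda$ at $x$ is at most $2/x$, we obtain $b_n=e\lambda(n+1)-O(\frac{\log n}{n})$.
\end{proof}

\section{Norm rings and iterated extensions}\label{Sec:norm}

We end with consequences for the constructions recalled in the introduction. The first applies to strictly APF extensions which need not be Galois, such as the $\varphi$-iterate extensions.

\begin{corollary}\label{subext}
Let $L/K$ be any strictly APF extension, and let $K\subseteq K'\subseteq M\subseteq L$ with $K'/K$ finite and $M/K'$ Galois. Then $\Gal(M/K')$ is a $p$-adic Lie group.
\end{corollary}

\begin{proof}
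The extension $M/K'$ is strictly APF by \cite[Proposition 1.2.3]{Win}, so Theorem~\ref{MT} applies.
\end{proof}

The second recognizes $p$-adic Lie extensions from the shape of their defining equations.

\begin{corollary}\label{equations}
Let $K$ be finite over $\Q_p$, and let $L/K$ be an infinite, totally wildly ramified Galois extension. Then $\Gal(L/K)$ is a $p$-adic Lie group if and only if $L$ is the union of a tower $K=E_1\subset E_2\subset\cdots$, with norm-compatible uniformizers $\pi_n\in E_n$, such that:
\begin{enumerate}
\item the degrees $[E_{n+1}:E_n]$ are bounded;
\item the coefficients of the minimal polynomials of the $\pi_{n+1}$ over $E_n$, other than the leading and constant ones, have valuations $v_K$ bounded below by a positive constant.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{CDL}, such a tower exists if and only if $L/K$ is strictly APF.
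\end{proof}

Finally, we show that in the Galois case the description of the norm field used in \cite{CD} cannot be pushed beyond $p$-adic Lie extensions by any choice of modulus. Let $K$ be finite over $\Q_p$, and let $L/K$ be an infinite Galois APF extension with group $G$ and residue field $k_L$. Let $K_n$ be the fixed field of $G^{b_n}$, and put $d_n=[K_n:K_1]$. For $0<\varepsilon\le v_{K_1}(p)$, let $\mfa=\{x\in\OO_L: v_{K_1}(x)\ge\varepsilon\}$ and
\[
\mathbf{E}^+_{L/K}(\mfa):=\Bigl\{(x_n)\in\prod_{n\ge1}\OO_{K_n}/(\mfa\cap\OO_{K_n})\ :\ x_{n+1}^{d_{n+1}/d_n}=x_n\ \text{in}\ \OO_L/\mfa\Bigr\}.
\]
This ring contains a copy of $k_L$. When $L/K$ is strictly APF and $\varepsilon$ is small, it is the valuation ring of $X_K(L)$ \cite[\S4]{CD}, and it is the ring which Cais and Davis set out to lift.

\begin{proposition}\label{normring}
If $G$ is not a $p$-adic Lie group, then $\mathbf{E}^+_{L/K}(\mfa)=k_L$ for every $\mfa$ as above.
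\end{proposition}

\begin{proof}
Suppose that $(x_n)$ is not in $k_L$. We will deduce that $L/K$ is strictly APF, contrary to Theorem~\ref{MT}. After subtracting an element of $k_L$, we may assume that the $x_n$ are nonunits, nonzero for large $n$. Choose lifts $y_n\in\OO_{K_n}$. For large $n$, the valuation $v_{K_n}(y_n)$ is a constant $m\ge1$. Fix $s$ with $p^s>m$.

Let $n$ be large, and put $F=K_{n+s}$ and $y=y_{n+s}$. For $\sigma\in\Gal(F/K_n)$ we have $(\sigma y-y)^{[F:K_n]}\in\mfa$, so $v_F(\sigma y-y)\ge\varepsilon d_n$. Write $y=g(\varpi)$, where $\varpi$ is a uniformizer of $F$ and $g\in\OO_{K_1}[\![S]\!]$ is $S^m$ times a unit. By Weierstrass preparation, $g(S)-y$ is a unit times $\prod_{j=1}^m(S-\alpha_j)$.

The largest lower break of $F/K$ is $l=\psi_{L/K}(b_{n+s-1})$, so distinct conjugates of $\varpi$ differ by an element of valuation at most $l+1$. Thus for each $j$, at most one $\sigma$ has $v_F(\sigma\varpi-\alpha_j)>l+1$. Since $[F:K_n]>m$, some $\sigma\in\Gal(F/K_n)$ has $v_F(\sigma\varpi-\alpha_j)\le l+1$ for all $j$. For this $\sigma$ we get
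\[
\varepsilon d_n\le v_F(\sigma y-y)\le m(l+1)\le2ml.
\]
On the other hand $d_{n+s}\le|k_L|^sd_n$. For $b_{n+s-1}<u\le b_{n+s}$ we have $[G^0:G^u]\le[K_1:K]\,d_{n+s}$ and $\psi_{L/K}(u)\ge l$. So (\ref{strict}) holds, with a constant independent of $n$.
\end{proof}

\begin{remark}
The perfectness of $k$ is not essential in Theorem~\ref{MT-gap}. Suppose that $k$ is arbitrary, and that the Abbes--Saito ramification groups $G^w$ of a Galois extension $L/K$ are all open. By \cite[\S2]{Sai}, there is an extension $K'/K$ of ramification index one with perfect residue field such that, for $u>0$, the classical group $\Gal(LK'/K')^u$ maps isomorphically onto $G^{u+1}$. So $\Gal(LK'/K')$ is open in $G$, and $LK'/K'$ is APF. Hence $G$ is a $p$-adic Lie group, or else $[G:G^{u+1}]$ satisfies the lower bound of Theorem~\ref{MT-gap}.
\end{remark}

\begin{remark}
Characteristic zero is essential. A Lubin--Tate extension of $\F_q(\!(t)\!)$ is strictly APF and has integral breaks, yet its group $\F_q[\![t]\!]^\times$ has infinite rank. Some restriction on the residue extension is also needed in Theorem~\ref{MT-HA}~(\ref{HA2}): the maximal abelian extension of $K^{\nr}$ is Galois over $K$ with integral breaks, and its wild inertia group has infinite rank.
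\end{remark}

\begin{remark}
The integer $r(K,N)$ in Theorem~\ref{MT-HA} can be read off from the proof of Lemma~\ref{group}. The integer $N(K,r)$ comes from a compactness argument, and we do not know how fast it grows.
\end{remark}

\end{document}
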